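\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The shortest counterexamples to the MacWilliams Extension Theorem for codes over modules}
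\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear Hamming isometry of a code over a finite module need not extend to a monomial map. Dyshko found the least length at which this happens for a matrix module alphabet. We determine this length for every finite module over every ring. For pseudo-injective alphabets we also find all unextendable isometries of this length: they come from the two families of generators of a hyperbolic quadric. The same argument proves Krotov's conjecture that a subspace bitrade of minimum size is unique. Finally, we determine the alphabets over which every isometry of every MDS code extends.
\end{abstract}

\section{Introduction}

MacWilliams \cite{macwilliams} proved that a weight-preserving linear map between codes over a finite field is the restriction of a monomial map. Over a module alphabet this can fail. We begin by recalling what is known about the failure.

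Throughout, $R$ is a ring with identity and $A$ is a nonzero finite left $R$-module. A \emph{code} of length $n$ is a submodule $C\subseteq A^n$. An \emph{isometry} of $C$ is a map $f\in\Hom_R(C,A^n)$ that preserves the Hamming weight $\wt$. It is \emph{extendable} if it is the restriction of a \emph{monomial} map
\[
(a_1,\dots,a_n)\mapsto\big(g_1(a_{\pi(1)}),\dots,g_n(a_{\pi(n)})\big),\qquad \pi\in S_n,\quad g_i\in\Aut_R(A).
\]
The module $A$ is \emph{pseudo-injective} if every isomorphism between two of its submodules extends to an automorphism of $A$. The \emph{socle} $\soc(A)$ is the sum of the simple submodules of $A$. Building on \cite{dinh,greferath}, Wood obtained the following characterization.

\begin{theorem}[see \cite{wood}]\label{thm-wood}
All isometries of all codes over $A$ are extendable if and only if $A$ is pseudo-injective and $\soc(A)$ is cyclic.
\end{theorem}

If $A$ is not pseudo-injective, there is by definition an unextendable isometry of length $1$. If only the socle condition fails, the first counterexample may be long. Put
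\[
N(q,m)=\prod_{i=1}^m(1+q^i).
\]
The next theorem is the main result of Dyshko \cite{dyshko}. The example attaining the bound is Wood's \cite{wood}.

\begin{theorem}[see \cite{dyshko}]\label{thm-dyshko}
Let $R=\M_m(\F_q)$ and $A=\M_{m\times k}(\F_q)$, where $k>m$. Then $A$ is pseudo-injective, and the least length of a code over $A$ with an unextendable isometry is $N(q,m)$.
\end{theorem}

Dyshko's proof rests on the \emph{isometry equation}, an identity between indicator functions of submodules of the code. Xu, Kan and Han \cite[Section~5]{xu} later used the M\"obius function to find the least length of a nontrivial solution of this equation in a finite lattice. For a pseudo-injective alphabet over any ring, this shows that an isometry of $C$ extends when $n<\zeta(C)$, where $\zeta(C)$ is the least length for the lattice of all submodules of $C$. That condition does not take into account which submodules can be kernels of maps to $A$, and it can be far from sharp (Example~\ref{ex-triangular}).

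In this paper we find the exact length for all alphabets. Write $\soc(A)\cong\bigoplus_jT_j^{k_j}$, where the $T_j$ are pairwise nonisomorphic simple modules. Let $\End_R(T_j)=\F_{q_j}$, let $m_j$ be the dimension of $T_j$ over this field, and put
\begin{equation}\label{eq-NA}
N(A)=\min\{N(q_j,m_j)\mid k_j>m_j\}.
\end{equation}
The set on the right is empty exactly when the socle is cyclic, and then $N(A)=\infty$. Theorem~\ref{thm-length} states that, over a pseudo-injective alphabet, all isometries of length $n$ extend if and only if $n<N(A)$. This contains both theorems above.

We then classify the counterexamples of length $N(A)$. By Theorem~\ref{thm-classification}, each of them is obtained by intersecting the generators of a hyperbolic quadric with a subspace that contains a generator. In the setting of Theorem~\ref{thm-dyshko} there are exactly $(m+3)(k-m)$ of them up to equivalence (Corollary~\ref{cor-matrix}). The case where $R$ is a field was settled by Dyshko \cite{dyshko-minimal}, who found three types of solutions; see \cite{mahmoud} for recent work on the self-orthogonal ones. A related question in design theory concerns subspace bitrades $T_q(t,k,v)$ of minimum size. Cho \cite{cho98} proved that they are unique for $k=t+1$. Krotov \cite{krotov} proved this for $t=1$ and conjectured it for larger $t$. Corollary~\ref{cor-trades} confirms the conjecture.

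It is also proved in \cite{dyshko} that isometries of MDS codes of dimension different from $2$ extend, over any alphabet. In Theorem~\ref{thm-mds} we weaken the MDS hypothesis and show that dimension $2$ is an exception only for vector space alphabets.

\section{Extension criterion}

Let $C\subseteq A^n$ be a code and let $f\in\Hom_R(C,A^n)$. Put
\[
V_i=\{c\in C\mid c_i=0\},\qquad U_i=\{c\in C\mid f(c)_i=0\}.
\]
We regard the tuples $\V=(V_1,\dots,V_n)$ and $\U=(U_1,\dots,U_n)$ as multisets.

\begin{proposition}[see \cite{dyshko}]\label{prop-criterion}
The map $f$ is an isometry if and only if
\begin{equation}\label{eq-isometry}
\sum_{i=1}^n\id_{V_i}=\sum_{i=1}^n\id_{U_i},
\end{equation}
where $\id_X$ is the indicator function of $X$. If $f$ is extendable, then $\V=\U$. The converse holds if $A$ is pseudo-injective, and also if every coordinate maps $C$ onto $A$.
\end{proposition}
\begin{proof}
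The two sides of \eqref{eq-isometry} take the values $n-\wt(c)$ and $n-\wt(f(c))$ at $c$. A monomial extension of $f$ gives $U_i=V_{\pi(i)}$. Conversely, if $U_i=V_{\pi(i)}$, then $c_{\pi(i)}\mapsto f(c)_i$ is an isomorphism between two submodules of $A$. Under either hypothesis it is the restriction of an automorphism $g_i$.
\end{proof}

\begin{remark}\label{rem-realize}
Let $\V$ and $\U$ be $n$-tuples of submodules of a finite module $W$. Suppose that $\bigcap_iV_i=0$ and that all quotients $W/V_i$ and $W/U_i$ embed in $A$. Choosing such embeddings gives a code $C\cong W$ and a map $f$ whose tuples are $\V$ and $\U$.
\end{remark}

\paragraph{Signed families.}
A \emph{signed family} $\Fam$ in a finite module $W$ is a finite collection of submodules, called \emph{members}, each carrying a sign $\eps=\pm1$. Members may be repeated and are always counted with multiplicity. For a submodule $X\subseteq W$ put
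\[
\Delta(X)=\sum_{V\in\Fam,\ V\supseteq X}\eps(V).
\]
Let $\mu$ be the M\"obius function of the lattice of submodules. Grouping the members by their intersection with a submodule $Y$ and inverting, we get
\begin{equation}\label{eq-moebius}
\sum_{V\in\Fam,\ V\cap Y=X}\eps(V)=\sum_{X\subseteq X'\subseteq Y}\mu(X,X')\,\Delta(X')\qquad(X\subseteq Y).
\end{equation}
The family is \emph{trivial} if every submodule occurs equally often with the two signs. By \eqref{eq-moebius} with $Y=W$, this is equivalent to $\Delta=0$. A submodule that is minimal subject to $\Delta(X)\neq0$ is called \emph{critical}. The family has \emph{strength} $m$ if $\Delta(X)=0$ whenever $X$ can be generated by at most $m$ elements.

A pair $(\V,\U)$ becomes a signed family when the $V_i$ are given the sign $+1$ and the $U_i$ the sign $-1$. Equation \eqref{eq-isometry} says that this family has strength $1$, and $\V=\U$ says that it is trivial.

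Let $E$ be a finite local ring, possibly noncommutative, with maximal ideal $\m$ and residue field $\F_q$. Semisimple $E$-modules are the same as vector spaces over $\F_q$. For $E$-modules we have $\mu(X,X')=(-1)^iq^{\binom i2}$ if $X'/X$ is semisimple of dimension $i$, and $\mu(X,X')=0$ if $X'/X$ is not semisimple \cite[Sections~3.9, 3.10]{stanley}.

The inequality in the next lemma is the M\"obius function bound of \cite{xu}; for earlier arguments of this kind see \cite{frankl,cho99}. We include the proof because we need the case of equality.

\begin{lemma}\label{lem-local}
A nontrivial signed family of $E$-modules of strength $m\geq1$ has at least $2N(q,m)$ members. If it has exactly that many, then every critical module $M$ has the following properties.
\begin{itemize}
\item[(a)] $\Delta(M)=\pm1$, $\dim M/\m M=m+1$, and every member contains $\m M$.
\item[(b)] If $\m M\subseteq X\subseteq M$ and $\dim M/X=i$, then exactly $q^{\binom i2}$ members $V$ satisfy $V\cap M=X$, and all of them have the sign $(-1)^i\Delta(M)$.
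\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be critical and let $d=\dim M/\m M$. By Nakayama's lemma $M$ is generated by $d$ elements, so $d\geq m+1$. For $Y=M$ the right side of \eqref{eq-moebius} is $\mu(X,M)\Delta(M)$. Hence at least $|\mu(X,M)\Delta(M)|$ members meet $M$ in $X$. Summing over $X$ and using the $q$-binomial theorem, we find that the number of members is at least
\[
|\Delta(M)|\sum_{i=0}^dq^{\binom i2}\binom di_q=|\Delta(M)|\prod_{i=0}^{d-1}(1+q^i)\geq2N(q,m).
\]
Equality forces $|\Delta(M)|=1$ and $d=m+1$. It also forces, for every $X\subseteq M$, that exactly $|\mu(X,M)|$ members meet $M$ in $X$, all with the same sign. This gives (a) and (b).
\end{proof}

A nontrivial family of strength $m$ with exactly $2N(q,m)$ members will be called \emph{tight}. No submodule occurs in a tight family with both signs, since deleting such a pair would contradict the bound. Consequently every nonempty subfamily of a tight family is nontrivial.

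\section{General extension theorem}

Replacing $R$ by $R/\Ann(A)$ changes neither the codes nor their isometries, so we assume that $R$ is finite. Let $J$ be its radical. From now on $T_j$ runs over all simple $R$-modules, with $k_j=0$ for those that do not occur in $\soc(A)$. Thus $R/J\cong\prod_j\M_{m_j}(\F_{q_j})$.

We use the following standard facts \cite[Sections~21, 25]{lam}. There are idempotents $e_j\in R$ such that $R\cong\bigoplus_j(Re_j)^{m_j}$ as a left module, $e_jT_i=0$ for $i\neq j$, and $e_jT_j$ has dimension $1$ over $\F_{q_j}$. The ring $E_j=e_jRe_j$ is local with maximal ideal $e_jJe_j$, and its action on $e_jT_j$ identifies its residue field with $\F_{q_j}$. The functor $W\mapsto e_jW$ from $R$-modules to $E_j$-modules is exact, and $e_jV=V\cap e_jW$ for a submodule $V\subseteq W$.

By a \emph{list} in $W$ we mean a finite sequence of elements $w_\alpha$ with labels $j(\alpha)$, such that $w_\alpha\in e_{j(\alpha)}W$. Its \emph{span} is $\sum_\alpha Rw_\alpha$. If each label $j$ occurs at most $m_j$ times, the span is a quotient of $\bigoplus_j(Re_j)^{m_j}$ and is therefore cyclic. A list is \emph{admissible} if each label $j$ occurs at most $k_j$ times.

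The first lemma adapts the character argument of \cite{ward,wood} to an arbitrary socle.

\begin{lemma}\label{lem-detect}
Let $\Fam$ be a nontrivial signed family in $W$ such that $W/V$ embeds in $A$ for every member $V$. Then $\Delta(X)\neq0$ for the span $X$ of some admissible list.
\end{lemma}
\begin{proof}
For a submodule $V$ let $\gamma(V)$ be the sum of the signs with which it occurs in $\Fam$. Choose $V_0$ minimal with $\gamma(V_0)\neq0$. Write $\soc(W/V_0)=\bigoplus_\alpha S_\alpha$ with $S_\alpha\cong T_{j(\alpha)}$. Since $W/V_0$ embeds in $A$, each label $j$ occurs at most $k_j$ times.

For each $\alpha$ choose a character of the additive group of $\soc(W/V_0)$ that is nontrivial on $e_{j(\alpha)}S_\alpha$ and trivial on all the other summands. Extend it to $W/V_0$ and pull it back to a character $\chi_\alpha$ of $W$. Summing over all lists with the labels $j(\alpha)$ gives
\[
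\sum_{(w_\alpha)}\Delta\Big(\sum_\alpha Rw_\alpha\Big)\prod_\alpha\chi_\alpha(w_\alpha)
=\sum_{V\subseteq W}\gamma(V)\prod_\alpha\ \sum_{w\in e_{j(\alpha)}V}\chi_\alpha(w).
\]
If $V\not\subseteq V_0$, the image of $V$ in $W/V_0$ contains a simple module $S$, and $S$ projects onto some $S_\alpha$. Then $e_{j(\alpha)}S$ projects onto $e_{j(\alpha)}S_\alpha$. So $\chi_\alpha$ is nontrivial on $e_{j(\alpha)}V$, and the term of $V$ vanishes. If $V\subsetneq V_0$, then $\gamma(V)=0$. The right side therefore equals $\gamma(V_0)\prod_\alpha|e_{j(\alpha)}V_0|\neq0$, and some term on the left is nonzero.
\end{proof}

\begin{lemma}\label{lem-reduce}
Suppose in addition that $\Fam$ has strength $1$. Then there are an index $j$ with $k_j>m_j$ and a submodule $Y\subseteq W$ such that
\[
(e_jV\mid V\in\Fam,\ V\supseteq Y),
\]
with the signs inherited from $\Fam$, is a nontrivial family of $E_j$-modules of strength $m_j$.
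\end{lemma}
\begin{proof}
Take a shortest admissible list whose span $X$ satisfies $\Delta(X)\neq0$. The module $X$ is not cyclic, so some label $j$ occurs more than $m_j$ times. In particular $k_j>m_j$. Let $Y$ be the span of the entries with labels other than $j$. The function $\Delta'$ of the displayed family satisfies
\[
\Delta'(E_jx_1+\dots+E_jx_l)=\Delta(Y+Rx_1+\dots+Rx_l)\qquad(x_1,\dots,x_l\in e_jW).
\]
This is nonzero when the $x_i$ are the entries of our list with label $j$. It is zero whenever $l\leq m_j$, because the module on the right is then the span of a shorter admissible list.
\end{proof}

\begin{theorem}\label{thm-length}
Let $A$ be a finite pseudo-injective module over a ring with identity, and let $N(A)$ be given by \eqref{eq-NA}. All isometries of all codes in $A^n$ are extendable if and only if $n<N(A)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-criterion}, an unextendable isometry gives a nontrivial family of strength $1$ in $C$ with $2n$ members. The quotient of $C$ by each member embeds in $A$. Lemmas~\ref{lem-reduce} and~\ref{lem-local} give an index $j$ with $k_j>m_j$ and $2n\geq2N(q_j,m_j)$. Hence $n\geq N(A)$.

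Conversely, let $k_j>m_j$ and $n\geq N(q_j,m_j)$. The alphabet $A$ contains $T_j^{m_j+1}$, which is the matrix module $\M_{m_j\times(m_j+1)}(\F_{q_j})$ over the quotient ring $\M_{m_j}(\F_{q_j})$ of $R$. By Theorem~\ref{thm-dyshko} and Proposition~\ref{prop-criterion}, over this submodule there is an isometry of length $N(q_j,m_j)$ with $\V\neq\U$. We still have $\V\neq\U$ after enlarging the alphabet to $A$ and appending zero coordinates. The resulting isometry is unextendable.
\end{proof}

\begin{example}\label{ex-triangular}
Let $R\subseteq\M_{m+1}(\F_q)$ consist of the matrices whose last row vanishes off the diagonal, and let $A=\M_{(m+1)\times k}(\F_q)$ with $k>m$. The module of columns is dual to the projective right module of first rows, so $A$ is injective. It is then pseudo-injective, by the uniqueness of injective hulls and the Krull--Schmidt theorem. Its socle is $(\F_q^m)^k$, so $N(A)=N(q,m)$.

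On the other hand, $A/\soc(A)$ is the space $\F_q^k$, on which $R$ acts by scalars. Hence a code $C$ with a surjective coordinate maps onto $\F_q^2$, and its submodule lattice contains a nontrivial solution of \eqref{eq-isometry} of length $q+1$. For such codes the condition $n<\zeta(C)$ applies only if $n\leq q$, while Theorem~\ref{thm-length} applies for all $n<(1+q)\cdots(1+q^m)$.
\end{example}

\section{Unextendable isometries of minimum length}

\paragraph{Hyperbolic quadrics.}
Let $m\geq1$ and $r=m+1$. Equip $H=\F_q^{2r}$ with the quadratic form
\[
Q=\xi_1\eta_1+\dots+\xi_r\eta_r.
\]
A \emph{generator} is an $r$-dimensional subspace on which $Q$ vanishes. We need the following classical facts \cite[Chapter~11]{taylor}. A generator is its own orthogonal complement for the polar form of $Q$. The generators fall into two families $\Gen^+$ and $\Gen^-$, each of size $N(q,m)$, and $G,G'$ lie in the same family if and only if $r-\dim(G\cap G')$ is even. A subspace of dimension less than $r$ lies in equally many generators of the two families.

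For $0\leq s\leq r$ let $H_s\subseteq H$ be the subspace $\eta_{s+1}=\dots=\eta_r=0$. It has dimension $r+s$ and is spanned by the generators it contains. Let $\Fam_s$ be the signed family in $H_s$ with the members $G\cap H_s$, where $G\in\Gen^\pm$ contributes the sign $\pm1$. Its function is
\begin{equation}\label{eq-model}
\Delta(X)=\begin{cases}\pm1&\text{if }X\in\Gen^\pm,\\0&\text{otherwise,}\end{cases}\qquad X\subseteq H_s.
\end{equation}
Thus $\Fam_s$ is tight of strength $m$. Its largest members have dimension $r$. Its smallest members have dimension $s$, as the generator $\xi_1=\dots=\xi_r=0$ shows. Since $r\geq2$, the coordinate subspaces in either family $\Gen^\pm$ have zero intersection, and hence so do the members of either sign. For $s\geq1$ the exchange of $\xi_1$ and $\eta_1$ preserves $H_s$ and reverses the signs of $\Fam_s$.

\medskip
We now show that these are essentially the only tight families. In the next three lemmas $\Fam$ is a tight family of strength $m$ in a module $W$ over the local ring $E$, \emph{whose members have sum $W$ and intersection $0$}.

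By Lemma~\ref{lem-local}, each critical module $M$ satisfies $\m M=0$ and is a vector space of dimension $r$. It lies in exactly one member, and each of its hyperplanes lies in exactly two. A submodule of composition length less than $r$ has $\Delta=0$. Hence a submodule of length $r$ with $\Delta\neq0$ is critical.

\begin{lemma}\label{lem-member}
Every critical module is a member.
\end{lemma}
\begin{proof}
Let $M$ be critical and let $V_0$ be the member containing it. Reversing all signs if necessary, we assume $\eps(V_0)=1$. Suppose that $M\neq V_0$, and choose $Y$ with $M\subsetneq Y\subseteq V_0$ and $Y/M$ simple. Both $Y$ and each of its critical submodules lie in no member other than $V_0$, so $\Delta=1$ on them. On all other submodules of $Y$ we have $\Delta=0$.

Suppose first that $Y$ is not semisimple. Then $M=\soc(Y)$ is its only critical submodule. The module $Y$ has length $r+1$ and needs at least $r$ generators, so $\m Y$ is simple. Since $r\geq2$, some hyperplane $X$ of $M$ contains $\m Y$. By \eqref{eq-moebius},
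\[
\sum_{V\cap Y=X}\eps(V)=\mu(X,Y)+\mu(X,M)=q-1>0.
\]
But a member with $V\cap Y=X$ meets $M$ in a hyperplane and has the sign $-1$. This is a contradiction.

So $Y$ is a vector space of dimension $r+1$. Let $M_1\neq M_2$ be noncritical hyperplanes of $Y$. Since $\Delta(M_i)=0$, each lies in a member other than $V_0$. These two members differ, because $M_1+M_2=Y$ lies only in $V_0$. Thus $M_1\cap M_2$ lies in at least three members, and no hyperplane of $Y$ through it is critical. The noncritical hyperplanes therefore form a subspace, possibly empty, of the dual projective space. In other words, they are the hyperplanes containing some subspace $D\subseteq Y$, and $D\not\subseteq M$.

Let $d=\dim D\geq1$. The number of critical hyperplanes is $\nu=q^r+\dots+q^{r+1-d}$, and \eqref{eq-moebius} gives
\[
\sum_{V\cap Y=0}\eps(V)=(-1)^{r+1}q^{\binom{r+1}2}+\nu(-1)^rq^{\binom r2}=(-1)^rq^{\binom r2}(\nu-q^r).
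\]
Only $q^{\binom r2}$ members meet $M$ in $0$, so $\nu-q^r\leq1$. As $q^{r-1}\geq2$, we get $d=1$.

It follows that $\Delta(X+D)=\Delta(X)$ for all $X\subseteq M$: both sides are $1$ if $X=M$ and $0$ otherwise. So the members containing $D$, intersected with $M$, form a nontrivial family of strength $m$. By Lemma~\ref{lem-local} there are at least $2N(q,m)$ of them. Hence all members contain $D$, contrary to our assumption on their intersection.
\end{proof}

A critical space $M$ is thus a member with sign $\eps(M)=\Delta(M)$, and no other member contains it. By Lemma~\ref{lem-local}(b), any two critical spaces satisfy
\begin{equation}\label{eq-parity}
\eps(M)\eps(M')=(-1)^{r-\dim(M\cap M')}.
\end{equation}
Let $\Omega$ be the union of the members, and write $x\sim y$ if $x$ and $y$ lie in a common member. For $x\in\Omega$ and a critical space $M$ put
\[
M_x=\{u\in M\mid u\sim x\}.
\]
If $x\in M$, then $M_x=M$.

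\begin{lemma}\label{lem-polar}
If $M$ is critical and $x\in\Omega\setminus M$, then $M_x$ is a hyperplane of $M$ and $M_x+Ex$ is critical. Every member lies in a critical space. In particular, $W$ is a vector space over $\F_q$.
\end{lemma}
\begin{proof}
Let $V$ be any member containing $x$. Among the members containing $(V\cap M)+Ex$, choose $M'$ with $X=M'\cap M$ maximal. Since $M'\neq M$, we have $X\neq M$. All members containing $X+Ex$ meet $M$ exactly in $X$, so they have the same sign, and $\Delta(X+Ex)\neq0$. This has two consequences. First, $X+Ex$ needs more than $m$ generators, so $X$ is a hyperplane of $M$. Second, the member $M'$ contains a critical space and hence equals it. Thus $M'=X+Ex$ is critical.

Suppose that $M''\neq M'$ is another critical space that contains $x$ and meets $M$ in a hyperplane. By \eqref{eq-parity}, $\eps(M')=\eps(M'')$. But $M'\cap M''$ contains $x$ and a subspace of $M$ of dimension $r-2$. So it has dimension $r-1$, which contradicts \eqref{eq-parity}. Hence $M'$ does not depend on $V$. Since $V\cap M\subseteq X$ for every member $V$ containing $x$, we get $M_x=X$.

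Finally, given a member $V$, choose a critical $M$ with $V\cap M$ maximal. If there were $x\in V\setminus M$, the critical space $M_x+Ex$ would have a larger intersection with $V$. So $V\subseteq M$.
\end{proof}

Lemma~\ref{lem-polar} is a form of the axiom for polar spaces \cite{buekenhout-shult}, and the next lemma is in the spirit of the synthetic characterizations of quadrics \cite{buekenhout}. We give a direct proof, which also covers the degenerate quadrics that occur here.

\begin{lemma}\label{lem-quadric}
For some $s$ there is a linear isomorphism $W\to H_s$ that takes the set of critical spaces onto the set of generators contained in $H_s$.
\end{lemma}
\begin{proof}
Choose critical spaces $M$ and $L$ whose intersection $Z$ has the least possible dimension, say $r-s$. If $s=0$, then $W=M$ is the only critical space and we are done. Let $s\geq1$.

\emph{Step 1. Every critical space contains $Z$.}
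Suppose that some critical space omits $z\in Z$. By Lemma~\ref{lem-polar} it contains a vector $x\not\sim z$. Then $x\notin L$, and the critical space $L'=L_x+\lin x$ omits $z$. The hyperplane $L'_z$ of $L'$ contains $L_x$, so it equals $L_x$. As $z\in M$, we have $L'\cap M\subseteq L'_z\subseteq L$. Thus $L'\cap M$ is a subspace of $Z$ that omits $z$, contrary to the choice of $M$ and $L$.

\emph{Step 2. We have $W=M+L$, and for $u\in M$, $y\in L$,}
\begin{equation}\label{eq-omega}
u+y\in\Omega\iff u\in M_y.
\end{equation}
By Step~1, for $y\in L\setminus Z$ the hyperplane $M_y$ contains $Z$ and depends only on $Z+\lin y$. This defines a map $\theta$ from the projective points of $L/Z$ to the hyperplanes of $M/Z$. A hyperplane of $M$ lies in at most one critical space other than $M$. So $M_y$ determines $M_y+\lin y$, whose intersection with $L$ is $Z+\lin y$. Hence $\theta$ is injective, and by counting it is bijective.

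Now let $x\in\Omega\setminus M$. The hyperplane $M_x$ contains $Z$, so it equals $M_y$ for some $y\in L\setminus Z$, and then $M_x+\lin x=M_y+\lin y$. Therefore $\Omega=\{u+y\mid y\in L,\ u\in M_y\}$, and $W=M+L$. In a decomposition $u+y$ both terms are determined modulo $Z$, so \eqref{eq-omega} follows.

\emph{Step 3. There is a nondegenerate bilinear form $\beta\colon M/Z\times L/Z\to\F_q$ with $M_y=\{u\in M\mid\beta(u,y)=0\}$ for all $y\in L$.}
This is clear for $s=1$, so let $s\geq2$. Let $P=Z+\lin{y_1,y_2}\subseteq L$ with $\dim P/Z=2$. The space $X=M_{y_1}\cap M_{y_2}$ has codimension $2$ in $M$. For $u\in X$ the subspace $L_u$ contains $Z$, $y_1$ and $y_2$. Hence $X\subseteq M_y$ for all $y\in P$. So $\theta$ maps the $q+1$ points of $P/Z$ onto the $q+1$ hyperplanes through $X$. As $P$ was arbitrary, $\theta$ is a collineation.

We claim that on $P/Z$ it is induced by a linear map. Choose $u_1\in M_{y_1}\setminus X$, and put
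\[
x=u_1+y_1,\qquad M'=M_{y_2}+\lin{y_2},\qquad M''=M'_x+\lin x.
\]
Here $x\in\Omega\setminus M'$, so $M''$ is critical. It lies in $M+P$. It contains $X$, because $X\subseteq M'$ and both $X$ and $x$ lie in $M_{y_1}+\lin{y_1}$. Moreover $\eps(M'')=-\eps(M')=\eps(M)$ and $M''\neq M$. So \eqref{eq-parity} gives $M''\cap M=X$.

Consequently $M''/X$ is a complement to $M/X$ in $(M+P)/X\cong M/X\oplus P/Z$. It is therefore the graph of a linear map $g\colon P/Z\to M/X$. By \eqref{eq-omega}, $g(y)$ lies in the one-dimensional space $M_y/X$ for every $y\in P\setminus Z$. Also $g(y_1)=u_1+X\neq0$. If $g$ had rank $1$, the $q\geq2$ points outside its kernel would have the same image under $\theta$. Hence $g$ is invertible, and $M_y$ is the kernel of the functional $u\mapsto\det(u+X,g(y))$, which depends linearly on $y$. This proves the claim.

For $s=2$ we have found $\beta$. For $s\geq3$ the fundamental theorem of projective geometry shows that $\theta$ is induced by a semilinear bijection $L/Z\to(M/Z)^*$. On a projective line it induces the same map as a linear one, so its field automorphism is the identity. This bijection defines $\beta$.

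\emph{Step 4. Identification with $H_s$.}
By \eqref{eq-omega}, the set $\Omega$ is the zero set of the quadratic form $u+y\mapsto\beta(u,y)$ on $W$. Choosing dual bases of $M/Z$ and $L/Z$, we identify $W$ with $H_s$ and this form with the restriction of $Q$. The critical spaces are then generators.

Conversely, let $G\subseteq H_s$ be a generator, and choose a critical space $F$ with $F\cap G$ maximal. Suppose that $x\in G\setminus F$. Then $x\in\Omega$, and $F_x+\lin x$ is a generator, so $F_x\subseteq F\cap x^\perp$. Since $x\notin F=F^\perp$, equality holds. So the critical space $F_x+\lin x$ contains both $F\cap G$ and $x$, contrary to the choice of $F$. Hence $G=F$.
\end{proof}

\begin{proposition}\label{prop-tight}
Let $\Fam$ be a tight family of strength $m\geq1$ over the finite local ring $E$. Let $W_0$ be the sum of its members and $K$ their intersection. Then $\m$ annihilates $W_0/K$, and for some $s\in\{0,\dots,m+1\}$ there is a linear isomorphism $W_0/K\to H_s$ that takes $(V/K\mid V\in\Fam)$ to $\Fam_s$, up to reversal of all signs.
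\end{proposition}
\begin{proof}
Since $\Delta(X+K)=\Delta(X)$, the modules $V/K$ form a tight family of strength $m$ in $W_0/K$. We may therefore assume that $W_0=W$ and $K=0$. By Lemmas~\ref{lem-polar} and~\ref{lem-quadric} we may further assume that $W=H_s$ and that the critical spaces are the generators contained in $H_s$. By \eqref{eq-parity}, after reversing all signs if necessary, those in $\Gen^\pm$ have the sign $\pm1$.

A subspace with $\Delta\neq0$ contains a critical space and lies in a member, so it is critical. Hence $\Delta$ is given by \eqref{eq-model}. By \eqref{eq-moebius}, each subspace occurs in $\Fam$ and in $\Fam_s$ with the same sum of signs. Neither family contains a subspace with both signs, so $\Fam=\Fam_s$.
\end{proof}

We return to codes over an arbitrary ring. Let $T$ be a simple $R$-module of dimension $m$ over $\End_R(T)=\F_q$. For a finite-dimensional $\F_q$-space $P$, the submodules of $T\otimes_{\F_q}P$ are the modules $T\otimes X$, where $X$ is a subspace of $P$. Call a pair $(\V,\U)$ of tuples of submodules of $C$ \emph{hyperbolic of type $(T,s)$} if there is an embedding $\phi\colon T\otimes H_s\to C$ such that $\V$ and $\U$ are, in some order,
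\[
\big(\phi(T\otimes(G\cap H_s))\mid G\in\Gen^+\big)\quad\text{and}\quad\big(\phi(T\otimes(G\cap H_s))\mid G\in\Gen^-\big).
\]

\begin{theorem}\label{thm-classification}
Let $A$ be a finite pseudo-injective module with noncyclic socle, let $n=N(A)$, and let $C\subseteq A^n$ be a code. A map $f\in\Hom_R(C,A^n)$ is an unextendable isometry if and only if $(\V,\U)$ is hyperbolic of some type $(T_j,s)$ with
\[
k_j>m_j,\qquad N(q_j,m_j)=N(A),\qquad0\leq s\leq m_j+1.
\]
All these types occur over $A$.
\end{theorem}
\begin{proof}
A cyclic submodule of $T_j\otimes H_s$ has the form $T_j\otimes X$ with $\dim X\leq m_j$. So by \eqref{eq-model} a hyperbolic pair is a nontrivial solution of \eqref{eq-isometry}, and $f$ is an unextendable isometry. The members of $\Fam_s$ have codimension at most $m_j+1\leq k_j$ in $H_s$. Hence Remark~\ref{rem-realize}, with $W=T_j\otimes H_s$, shows that every type occurs.

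Conversely, let $f$ be an unextendable isometry and let $\Fam$ be its signed family. Take $j$ and $Y$ from Lemma~\ref{lem-reduce}. By Lemma~\ref{lem-local}, at least $2N(q_j,m_j)\geq2n$ members contain $Y$. Hence $N(q_j,m_j)=n$, all members contain $Y$, and $e_j\Fam=(e_jV\mid V\in\Fam)$ is a tight family of strength $m_j$.

Let $i\neq j$ and suppose that $x\in e_iC$ lies in some member. A list consisting of $x$ and at most $m_j$ elements of $e_jC$ has a cyclic span. So the subfamily $(e_jV\mid V\in\Fam,\ x\in V)$ has strength $m_j$. It is nonempty and therefore nontrivial, and by Lemma~\ref{lem-local} it is the whole of $e_j\Fam$. Thus $x$ lies in $V_1\cap\dots\cap V_n=0$.

Let $W_0$ be the sum of the members of $\Fam$. We have just shown that $e_iW_0=0$ for $i\neq j$. So all composition factors of $W_0$ are isomorphic to $T_j$, and $e_j$ annihilates no nonzero subquotient of $W_0$. In particular $W_0=Re_jW_0$. The members of $e_j\Fam$ have sum $e_jW_0$ and intersection $0$, so Proposition~\ref{prop-tight} gives
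\[
e_jJW_0=(e_jJe_j)(e_jW_0)=0.
\]
Hence $JW_0=0$, and $W_0\cong T_j\otimes P$ for some space $P$ over $\F_{q_j}$.

As $e_jT_j$ is one-dimensional, we may identify $e_jW_0$ with $P$. A member $V=T_j\otimes X$ then has $e_jV=X$. By Proposition~\ref{prop-tight} there is an isomorphism $P\to H_s$ taking $e_j\Fam$ to $\Fam_s$, up to reversal of signs. Tensoring its inverse with $T_j$ gives the embedding $\phi$.
\end{proof}

For matrix alphabets the counterexamples can now be counted. Call isometries $f$ of $C$ and $f'$ of $C'$ \emph{equivalent} if there are monomial maps $h_1,h_2$ with $h_1(C)=C'$ and $f'h_1=h_2f$ on $C$.

\begin{corollary}\label{cor-matrix}
Let $R=\M_m(\F_q)$ and $A=\M_{m\times k}(\F_q)$, where $k>m$. Up to equivalence there are exactly $(m+3)(k-m)$ unextendable isometries of length $N(q,m)$. For exactly $2(k-m)$ of them no monomial map takes $C$ onto $f(C)$.
\end{corollary}
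\begin{proof}
By Proposition~\ref{prop-criterion}, two isometries are equivalent if and only if some isomorphism $C\to C'$ takes $\V$ to $\V'$ and $\U$ to $\U'$. Let $T=\F_q^m$. Since $R$ is semisimple, Theorem~\ref{thm-classification} gives $C\cong(T\otimes H_s)\oplus T^b$, where the first summand is the sum of the members. Thus $s$ and $b$ are invariants. Together with the order of the two tuples they determine the class.

The largest quotient of $C$ by a member is $T^{m+1+b}$. By Remark~\ref{rem-realize}, the possible values of $b$ are therefore exactly $0,\dots,k-m-1$. For each of the $m+1$ values $s\geq1$, an automorphism of $C$ exchanges $\V$ and $\U$. Then the two orders give one class, and a monomial map takes $C$ onto $f(C)$. For $s=0$ only one of the tuples has a member isomorphic to $T^{m+1}$. Then the two orders give two classes, and there is no such monomial map.
\end{proof}

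In particular, for $k=m+1$ the two codes in Wood's example form the only pair of isometric but monomially inequivalent codes of this length, up to monomial equivalence.

We turn to the application to designs. A \emph{subspace bitrade} $T_q(t,k,v)$ is a pair of disjoint nonempty multisets of $k$-dimensional subspaces of $\F_q^v$ such that each $t$-dimensional subspace lies in equally many elements of the two. For $t<k<v-t$ the least total number of elements is $2N(q,t)$ \cite[Theorem~1]{krotov}.

\begin{corollary}\label{cor-trades}
For $1\leq t<k<v-t$, a subspace bitrade $T_q(t,k,v)$ with $2N(q,t)$ elements is unique up to a linear automorphism of $\F_q^v$.
\end{corollary}
\begin{proof}
Regard the bitrade as a signed family. If $\dim X=i\leq t$, the sum of $\Delta$ over the $t$-dimensional subspaces containing $X$ equals $\binom{k-i}{t-i}_q\Delta(X)$. So $\Delta(X)=0$, and the family is tight of strength $t$. Apply Proposition~\ref{prop-tight} with $E=\F_q$. All members have the same dimension, so $s=t+1$ and $\dim K=k-t-1$. Thus the bitrade consists of the preimages of $\Gen^+$ and $\Gen^-$ under a linear map from a subspace of dimension $k+t+1$ onto $H$. Any two such maps differ by a linear automorphism of $\F_q^v$.
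\end{proof}

\section{Extension theorem for MDS codes}

Call a code $C\subseteq A^n$ \emph{$t$-uniform} if $t\leq n$ and its projection to any $t$ coordinates is onto $A^t$. A code is \emph{MDS of dimension $k\geq1$} if its projection to any $k$ coordinates is bijective. Such a code is $t$-uniform for all $t\leq k$. In this section $A$ need not be pseudo-injective.

\begin{lemma}\label{lem-uniform}
If $C$ is $t$-uniform and $f$ is an isometry, then $f(C)$ is $t$-uniform.
\end{lemma}
\begin{proof}
For any code, double counting gives
\[
\sum_{c\in C}\binom{n-\wt(c)}t=\sum_{|I|=t}\Big|\bigcap_{i\in I}V_i\Big|\geq\binom nt\frac{|C|}{|A|^t},
\]
with equality if and only if the code is $t$-uniform. The first and last expressions do not change when $C$ is replaced by $f(C)$.
\end{proof}

Part (a) below uses Dyshko's argument for MDS codes \cite{dyshko}, which Lemma~\ref{lem-uniform} makes available for a larger class. Part (b) uses a module version of a classical observation on partitions of abelian groups, see \cite{young}.

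\begin{theorem}\label{thm-mds}
Every isometry of a code $C\subseteq A^n$ is extendable in each of the following cases:
\begin{itemize}
\item[(a)] $C$ is $3$-uniform;
\item[(b)] $C$ is $2$-uniform and $R/\Ann(A)$ is not a field.
\end{itemize}
An MDS code over $A$ with an unextendable isometry exists if and only if $R/\Ann(A)$ is a field over which $A$ has dimension at least $2$.
\end{theorem}
\begin{proof}
Let $\hat C$ be the character group of $C$, written additively and regarded as a right $R$-module. For $V\subseteq C$ let $V^\perp\subseteq\hat C$ consist of the characters trivial on $V$. If $C$ is $t$-uniform, then each $V_i^\perp$ is isomorphic to $\hat A$. The sum of any $t$ of them has order $|A|^t$ and is therefore direct. By Lemma~\ref{lem-uniform} the same holds for the $U_i^\perp$.

Assume (a) or (b). The Fourier transform of $\id_V$ is $|V|\id_{V^\perp}$, and all the $V_i$ and $U_i$ have the same order. So \eqref{eq-isometry} gives $\sum_i\id_{V_i^\perp}=\sum_i\id_{U_i^\perp}$. Hence each nonzero element of each $U_l^\perp$ lies in exactly one $V_i^\perp$. If every $U_l^\perp$ is contained in a single $V_i^\perp$, then $\V=\U$, and $f$ extends by Proposition~\ref{prop-criterion}.

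Otherwise some $U_l^\perp$ contains nonzero elements $a\in V_i^\perp$ and $b\in V_j^\perp$ with $i\neq j$. For any such pair, $a+b$ lies in a third module $V_h^\perp$. This is impossible in case (a). In case (b), let $\rho\in R$ satisfy $a\rho=0$. Then
\[
b\rho=(a+b)\rho\in V_j^\perp\cap V_h^\perp=0.
\]
By symmetry, $a$ and $b$ have the same annihilator. Since this holds for every such pair, all nonzero elements of $U_l^\perp\cong\hat A$ have the same annihilator, which must be $\Ann(\hat A)=\Ann(A)$. So for $\rho,\sigma\notin\Ann(A)$ we have $a\rho\neq0$ and then $a\rho\sigma\neq0$. The finite ring $R/\Ann(A)$ thus has no zero divisors, and it is a field by Wedderburn's theorem. This contradicts (b).

We prove the last assertion. For an MDS code of dimension $1$ all $V_i$ are zero, hence so are all $U_i$, and every isometry extends. If $R/\Ann(A)$ is not a field, part (b) covers all other dimensions. If it is a field and $\dim A=1$, the theorem of MacWilliams applies.

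In the remaining case we may take $R=\F_q$ and $A=\F_{q^d}$ with $d\geq2$. Let $C$ be the simplex code of dimension $2$ and length $q^d+1$ over $\F_{q^d}$. It is MDS and all its nonzero words have the same weight, so every $\F_q$-linear automorphism $f$ of $C$ is an isometry. The $V_i$ are the one-dimensional $\F_{q^d}$-subspaces of $C$. Since $d\geq2$, we can choose $f$ so that $U_1=f^{-1}(V_1)$ is not one of them. This $f$ is unextendable.
\end{proof}

For MDS codes of dimension $2$ over a vector space alphabet, a lower bound on the length of a counterexample is given in \cite{dyshko-mds}.

\end{document}
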